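\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential sums and the log canonical threshold]
{Exponential sums and the log canonical threshold: a proof without the Minimal Model Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

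\begin{abstract}
Cluckers, Musta\c{t}\u{a} and Nguyen proved Igusa's conjecture on exponential sums with the log canonical threshold in the exponent. Their key step, a bound for the threshold under a power condition, uses the Minimal Model Program. We reprove both results in full, with local vanishing for multiplier ideals in its place. The part of the bound needed for exponential sums reduces to the remark that an element of positive degree in a graded domain cannot both generate a radical ideal and be a proper power in the fraction field. The sums are then estimated directly, without zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

For a non-constant $f\in\ZZ[x_1,\dots,x_n]$, consider the sums
\[
S_f(p^m)=\frac1{p^{mn}}\sum_{x\in(\ZZ/p^m\ZZ)^n}\exp\Big(\frac{2\pi i f(x)}{p^m}\Big).
\]
For a fixed prime $p$, their decay in $m$ is governed by the singularities of the fibers of $f$. Igusa's conjecture \cite{Ig}, with its variants in \cite{DS,CV}, asks for estimates whose constants do not depend on $p$. Cluckers, Musta\c{t}\u{a} and Nguyen \cite{CMN} proved such estimates with the log canonical threshold as exponent, which is the optimal exponent when the singularities are not rational. They deduced them from an inequality between the threshold and the numerical data of a resolution.

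This note gives a simpler proof of the inequality and of the estimates. Theorems \ref{thm:lct} and \ref{thm:sum} below are Theorems 1.1 and 1.5 of \cite{CMN}; only the proofs are new.

\subsection{}
We start with the inequality. Let $X$ be a smooth complex variety and let $f\in\cO(X)$ define a non-empty hypersurface $D$. Let $h\colon Y\to X$ be a log resolution of $(X,D)$ that is an isomorphism over $X\smallsetminus D$, and write
\[
h^*D=\sum_i N_iE_i,\qquad K_{Y/X}=\sum_i(\nu_i-1)E_i,\qquad
E_I^\circ=\bigcap_{i\in I}E_i\smallsetminus\bigcup_{i\notin I}E_i .
\]
For $x\in D$ one has $\lct_x(f)=\min\{\nu_i/N_i\mid x\in h(E_i)\}$. For a closed subset $Z$ meeting $D$, put $\lct_Z(f)=\min_{x\in Z\cap D}\lct_x(f)$, and put $\lct(f)=\lct_X(f)$.

\begin{thm}\label{thm:lct}
Let $I\neq\emptyset$, and let $Y_0\subseteq Y$ be an open subset meeting $E_I^\circ$ on which $f\circ h=u\prod_{i\in I}y_i^{N_i}$, with $y_i$ an equation of $E_i$ and $u$ a unit. Assume the \emph{power condition}: for some $d\ge2$ dividing every $N_i$ with $i\in I$, the restriction of $u$ to $Y_0\cap E_I^\circ$ is the $d$-th power of a regular function. Then
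\begin{equation}\label{eq:lct}
\lct_Z(f)\le\frac1d+\sum_{i\in I}\big(\nu_i-N_i\lct_Z(f)\big)
\end{equation}
for every closed $Z\subseteq X$ that meets $\overline{h(Y_0\cap E_I^\circ)}$, and in particular for $Z=X$.
\end{thm}

\subsection{}
We turn to exponential sums. Let $\cO\subset\CC$ be the ring of integers of a number field, let $f\in\cO[x_1,\dots,x_n]$ be non-constant, and let $Z$ be a closed subscheme of $\Aff^n_\cO$. A \emph{local field over $\cO$} is a finite extension $L$ of some $\QQ_p$ or $\FF_p(\!(t)\!)$, together with a ring homomorphism $\cO\to L$. We write $\cO_L$ for its valuation ring, $\varpi$ for a uniformizer, $k$ for its residue field, and $q=\#k$. For a nontrivial additive character $\psi$ of $L$, let $m_\psi$ be the least integer $m$ with $\psi(\varpi^m\cO_L)=1$. Put
\[
E^Z_{f,L,\psi}=\int_{\{x\in\cO_L^n\,\mid\,\bar x\in Z(k)\}}\psi(f(x))\,|dx|,
\qquad
\sigma_Z(f)=\min_{x\in Z(\CC)}\lct_x\big(f-f(x)\big),
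\]
where $\cO_L^n$ has volume $1$ and $\bar x$ is the reduction of $x$. We assume $Z(\CC)\ne\emptyset$, as otherwise the integral is zero in large residue characteristic.

\begin{thm}[Exponential sums]\label{thm:sum}
There are constants $C$ and $M$ such that
\[
|E^Z_{f,L,\psi}|<C\,m_\psi^{\,n-1}\,q^{-\sigma_Z(f)\,m_\psi}
\]
whenever $L$ is a local field over $\cO$ of residue characteristic at least $M$ and $m_\psi\ge2$.
\end{thm}

The proof also gives uniformity in $Z$; see Proposition \ref{prop:unif}.

\subsection{Remarks on the proof and on earlier work}
In \cite{CMN}, Theorem \ref{thm:lct} is first reduced to a statement about one divisorial valuation $v$. The results of \cite{BCHM} then provide a model of $X$ whose only exceptional divisor is that of $v$. The proof continues on a cyclic cover of this model, uses the smoothness of terminal singularities in codimension two, and ends with two cases of a computation with intersection multiplicities.

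We keep the reduction to $v$, but construct no model. We work in the associated graded ring of $v$, and never need to know that it is Noetherian. Theorem \ref{thm:sum} requires \eqref{eq:lct} only with $1/2$ in place of $1/d$, as is observed in \cite{Ng,CMN}. If this weaker inequality fails, one application of the summation formula for multiplier ideals shows that the initial form of $f$ generates a radical ideal, and this contradicts the power condition (Proposition \ref{prop:half}). The constant $1/d$ is obtained in \S\ref{sec:d}, which can be skipped by a reader interested only in Theorem \ref{thm:sum}.

The summation formula is due to Musta\c{t}\u{a} \cite{Mu}, Takagi \cite{Ta}, and Jow and Miller \cite{JM}. We include a proof of the case we need, which is the two-term case of the argument in \cite{JM}. Our use of the formula is modelled on the proof of the Brian\c{c}on--Skoda theorem by multiplier ideals \cite[\S9.6]{La}. In \S\ref{sec:d}, Lemma \ref{lem:upper} uses Samuel's asymptotic order function \cite{Sa} and is in the spirit of Goto's theorem on integrally closed complete intersections \cite{Go}. Lemma \ref{lem:lower} is a non-Noetherian substitute for the intersection multiplicity bound in \cite{CMN}.

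Section \ref{sec:sums} follows the strategy of \cite{CMN}, in which the Lang--Weil estimates are applied to Kummer covers of the strata of a resolution. However, we apply the change of variables of Igusa and Denef (see \cite{De}) to the sum itself. This makes the results on zeta functions that \cite{CMN} takes from \cite{De} and \cite{CN} unnecessary. The substantial theorems used in this note are resolution of singularities, local vanishing, and the Lang--Weil estimates.

Before \cite{CMN}, Chambille and Nguyen \cite{CN} treated thresholds at most $1/2$, and Nguyen \cite{Ng} showed that the estimates are equivalent to the inequality with $1/2$. Veys \cite{Ve} studied the inequality in dimension two through resolution graphs. We know of no proof in all dimensions other than that of \cite{CMN}. We say nothing new about the larger exponents expected for rational singularities; see \cite{NY} for recent work on these.

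\section{Proof of Theorem \ref{thm:lct}}

\subsection{Multiplier ideals}
Let $X$ be a smooth affine complex variety and $R=\cO(X)$. If $w=\ord_F$ for a prime divisor $F$ on a smooth birational model $X'\to X$, we write $\nu(w)=1+\ord_F(K_{X'/X})$ for the log discrepancy. Consider a formal product $\Pi=\prod p_i^{c_i}$, with $p_i\in R$ nonzero and $c_i\in\QQ_{\ge0}$. Its multiplier ideal is
\[
\cJ(\Pi)=\Big\{s\in R\;\Big|\; w(s)+\nu(w)>\sum c_i\,w(p_i)\text{ for all such }w\Big\}.
\]
Thus $\cJ(p\,\Pi)=p\,\cJ(\Pi)$ for nonzero $p\in R$, and $\cJ(f^c)=R$ for $c<\lct(f)$. If $\mu\colon X'\to X$ is a log resolution of $\dv\Pi=\sum c_i\dv p_i$ and $\cL=\cO_{X'}(K_{X'/X}-\lfloor\mu^*\dv\Pi\rfloor)$, then
\begin{equation}\label{eq:vanishing}
H^0(X',\cL)=\cJ(\Pi)\quad\text{and}\quad H^1(X',\cL)=0 .
\end{equation}
The first equality is the usual description of $\cJ(\Pi)$, and the second is the local vanishing theorem \cite[Theorems 9.2.18 and 9.4.1]{La}.

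\begin{lem}[Summation]\label{lem:sum}
Let $p=p_1+\dots+p_r$, where $p$ and the $p_i$ are nonzero elements of $R$, and let $\lambda\in\QQ_{\ge0}$. Then
\[
\cJ(\Pi\,p^\lambda)\subseteq\sum\cJ(\Pi\,p_1^{\lambda_1}\cdots p_r^{\lambda_r}),
\]
the sum being over all $\lambda_i\in\QQ_{\ge0}$ with $\sum\lambda_i=\lambda$.
\end{lem}

\begin{proof}
By induction we may assume that $r=2$ and $\lambda>0$. Let $\mu$ be a log resolution of $\dv(\Pi p_1p_2)$ and of the ideal $(p_1,p_2)$. Then $\mu^*\dv p_i=F+G_i$ with $F,G_1,G_2$ effective and $G_1\cap G_2=\emptyset$. For rational $0\le\alpha\le\beta\le\lambda$, put
\[
\Delta_{\alpha,\beta}=\mu^*\dv\Pi+\lambda F+\alpha G_1+(\lambda-\beta)G_2,
\qquad
\cL_{\alpha,\beta}=\cO_{X'}(K_{X'/X}-\lfloor\Delta_{\alpha,\beta}\rfloor).
\]
Since $\mu^*\dv p\ge F$, we have $\cJ(\Pi p^\lambda)\subseteq H^0(\cL_{0,\lambda})$. By \eqref{eq:vanishing}, we have $H^0(\cL_{\gamma,\gamma})=\cJ(\Pi p_1^\gamma p_2^{\lambda-\gamma})$ and $H^1(\cL_{\gamma,\gamma})=0$. For $\alpha\le\gamma\le\beta$, the sequence
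\[
0\to\cL_{\gamma,\gamma}\to\cL_{\alpha,\gamma}\oplus\cL_{\gamma,\beta}\to\cL_{\alpha,\beta}\to0
\]
is exact, because the sheaves do not depend on the first index away from $G_1$, nor on the second away from $G_2$. Hence $H^0(\cL_{\alpha,\beta})=H^0(\cL_{\alpha,\gamma})+H^0(\cL_{\gamma,\beta})$.

Cut $[0,\lambda]$ at the finitely many $\gamma$ for which some component of $G_1+G_2$ has an integer coefficient in $\Delta_{\gamma,\gamma}$. Then $H^0(\cL_{0,\lambda})$ is the sum of the $H^0(\cL_{\alpha,\beta})$ over the resulting intervals $[\alpha,\beta]$. For such an interval, $\cL_{\alpha,\beta}=\cL_{\gamma,\gamma}$ with $\gamma$ the midpoint.
\end{proof}

\subsection{The graded ring of a valuation}\label{sec:graded}
Assume the hypotheses of Theorem \ref{thm:lct}, and put $N=\sum_{i\in I}N_i$ and $\nu=\sum_{i\in I}\nu_i$. Inequality \eqref{eq:lct} says that $(N+1)\lct_Z(f)\le\nu+1/d$. So we have to prove that
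\begin{equation}\label{eq:goal}
\lct_x(f)\le\frac{\nu+1/d}{N+1}\qquad\text{for all }x\in\overline{h(Y_0\cap E_I^\circ)} .
\end{equation}

Fix such an $x$, and a component $W$ of $Y_0\cap E_I^\circ$ with $x\in\overline{h(W)}$. Every neighborhood of $x$ meets $h(W)$, so we may assume that $X$ is affine, with ring $R$, and that $\lct(f)=\lct_x(f)$. Let $v$ be the order of vanishing along $W$. This is the valuation of the divisor obtained by blowing up $W$, and it satisfies $v(f)=N$ and $\nu(v)=\nu$. Put
\[
\fa_m=\{s\in R\mid v(s)\ge m\},\qquad A=\bigoplus_{m\ge0}\fa_m/\fa_{m+1}.
\]
The graded ring $A$ is a domain, since $v$ is a valuation. For nonzero $s\in R$, let $\ini(s)\in A$ be its class in degree $v(s)$. Put $\varphi=\ini(f)$. As $\varphi$ has degree $N>0$,
\begin{equation}\label{eq:factor}
\text{every nonzero element of $A$ equals $\varphi^iy$ with $i\ge0$ and $y\in A\smallsetminus\varphi A$.}
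\end{equation}
Lift a $d$-th root of $u|_W$ to $g\in\cO_{Y,W}$, and write $g\prod_{i\in I}y_i^{N_i/d}=a/b$ with $a,b\in R$. Then $v(f-a^d/b^d)>N$, and so the power condition gives
\begin{equation}\label{eq:power}
\ini(a)^d=\varphi\cdot\ini(b)^d\quad\text{in }A .
\end{equation}

The following weak form of \eqref{eq:goal} is all that is used in Section \ref{sec:sums}.

\begin{prop}\label{prop:half}
Under the hypotheses of Theorem \ref{thm:lct},
\[
\lct_x(f)\le\frac{\nu+1/2}{N+1}\qquad\text{for all }x\in\overline{h(Y_0\cap E_I^\circ)} .
\]
\end{prop}

\begin{proof}
Put $c=(\nu+\frac12)/(N+1)$ and suppose that $c<\lct(f)$. We claim that $\varphi A$ is a radical ideal. As it is homogeneous, it suffices to show that $\ini(y)^2\in\varphi A$ implies $\ini(y)\in\varphi A$ for nonzero $y\in R$.

Let $m=v(y)$. The assumption on $y$ means that $y^2=fr+r'$ with $r,r'\in R$, $v(fr)=2m$ and $v(r')\ge2m+1$. By Lemma \ref{lem:sum},
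\[
y\in y\,\cJ(f^c)=\cJ\big(f^c(y^2)^{1/2}\big)\subseteq
\sum_{0\le\beta\le1/2}\cJ\big(f^c(fr)^{1/2-\beta}(r')^{\beta}\big),
\]
where only $\beta=0$ occurs if $r'=0$. If $\beta\le c-\frac12$, the exponent of $f$ is at least $1$, so the summand lies in $fR$. If $\beta>c-\frac12$, every $s$ in the summand satisfies
\[
v(s)+\nu>cN+m+\beta>c(N+1)-\tfrac12+m=\nu+m .
\]
Hence $y\in fR+\fa_{m+1}$. Thus $\ini(y)\in\varphi A$, as claimed.

Now write $\ini(a)=\varphi^ia'$ and $\ini(b)=\varphi^jb'$ as in \eqref{eq:factor}. By the claim, $\varphi$ divides neither $(a')^d$ nor $(b')^d$. Then \eqref{eq:power} forces $di=dj+1$, which is impossible for $d\ge2$.
\end{proof}

\subsection{The constant $1/d$}\label{sec:d}
We keep the notation of \S\ref{sec:graded} and put $\delta=(N+1)\lct(f)-\nu$. We must show that $\delta\le1/d$, so we assume $\delta>0$. We will find a localization of $A/\varphi A$ whose length is at most $1/\delta$ and at least $d$.

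Extend $v$ to $R[t,t^{-1}]$ by $v(\sum a_it^i)=\min_i(v(a_i)+i)$. If $F$ is the divisor defining $v$ over $X$, this extension comes from blowing up $F\times\{0\}$, so its log discrepancy over $X\times\Aff^1$ is $\nu+1$. Consider the rings
\[
S=\{s\in R[t,t^{-1}]\mid v(s)\ge0\},\qquad B=S[f/t^{N+1}].
\]
We have $S/tS=A$, and $f_0=f/t^N\in S$ maps to $\varphi$. The map $S[T]\to B$ with $T\mapsto f_0/t$ has kernel $(tT-f_0)$. Indeed, this is clear after inverting $t$, and $t$ is a prime element of $S[T]$ that does not divide $tT-f_0$. Therefore
\begin{equation}\label{eq:BmodT}
B/tB=(A/\varphi A)[T].
\end{equation}

\begin{lem}\label{lem:gap}
If $y\in B[1/t]$ and $t^jy^k\in B$ for integers $j$ and $k\ge1$ with $j/k<\delta$, then $y\in B$.
\end{lem}

\begin{proof}
Choose rational numbers $0<c<\lct(f)$ and $0<\varepsilon<1$ such that $c(N+1)-\nu-\varepsilon\ge j/k$. On $X\times\Aff^1$ we have $\cJ(f^ct^{1-\varepsilon})=R[t]$, as one sees on the log resolution $Y\times\Aff^1$.

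We may assume $y\ne0$. Write $t^jy^k=\sum_i s_i(f/t^{N+1})^i$ with nonzero $s_i\in S$. For large $m$, the element $z=t^my$ lies in $R[t]$, and
\[
z^k=\sum_if^ir_i,\quad\text{with } r_i\in R[t]\text{ and } v(r_i)\ge km-j-i(N+1).
\]
Since $z\in\cJ(f^ct^{1-\varepsilon}(z^k)^{1/k})$, Lemma \ref{lem:sum} puts $z$ in the sum of the ideals
\[
\cJ\Big(f^{c+\alpha}\,t^{1-\varepsilon}\prod r_i^{\lambda_i}\Big),
\quad\text{where }\sum\lambda_i=1/k\text{ and }\alpha=\sum i\lambda_i .
\]
Write $c+\alpha=\ell+\theta$ with $\ell\in\ZZ_{\ge0}$ and $0\le\theta<1$. An element of this ideal has the form $f^\ell s$ with $s\in\cJ(f^\theta t^{1-\varepsilon}\prod r_i^{\lambda_i})$, so that
\[
v(s)+\nu+1>\theta N+1-\varepsilon+m-j/k-\alpha(N+1).
\]
Rearranging, we get
\[
v(s)+\ell(N+1)-m>c(N+1)-\nu-\varepsilon-j/k-\theta>-1 .
\]
The left side is an integer, so $s\,t^{\ell(N+1)-m}\in S$ and $f^\ell s/t^m\in B$. Hence $y=z/t^m\in B$.
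\end{proof}

The rest of the proof is elementary algebra.

\begin{lem}\label{lem:upper}
For every $y\in B\smallsetminus tB$ there is a prime $Q\supseteq tB$ such that $y\notin tB_Q$ and $\length(B_Q/tB_Q)\le1/\delta$.
\end{lem}

\begin{proof}
For $z\in B[1/t]$, put
\[
\rho(z)=\sup\{j/k\mid z^k\in t^jB,\ j\in\ZZ,\ k\ge1\}\in\RR\cup\{\infty\}.
\]
Then $\rho(zz')\ge\rho(z)+\rho(z')$, and $\rho(t^jz^k)=j+k\rho(z)$ for $k\ge1$. Lemma \ref{lem:gap} says that $\rho(z)>-\delta$ implies $z\in B$, and hence $\rho(z)\ge0$. So no number $j+k\rho(z)$ lies in the interval $(-\delta,0)$. This gives:
\begin{itemize}
\item[$(*)$] If $\rho(z)$ is finite, then $\rho(z)=i/e$ for integers $i$ and $1\le e\le1/\delta$. The element $z^e/t^i$ has $\rho=0$, so it lies in $B\smallsetminus\sqrt{tB}$.
\end{itemize}
Since $y/t\notin B$, we have $\rho(y)=i/e<1$. By $(*)$, some minimal prime $Q$ over $tB$ does not contain $y^e/t^i$. As $i<e$, it follows that $y\notin tB_Q$.

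The conclusion of Lemma \ref{lem:gap} passes to $B_Q$ by clearing denominators. So we may replace $B$ by $B_Q$ and redefine $\rho$ accordingly. Now $B$ is local with maximal ideal $Q=\sqrt{tB}$, the function $\rho$ is positive on $Q$, and $\rho(t)=1$. By $(*)$, $\rho$ attains a minimum $i/e$ on $Q$, say at $\pi$, where $i\ge1$ and $e\le1/\delta$, and $\pi^e/t^i$ is a unit. Thus $\pi^{-1}\in B[1/t]$ and $\rho(\pi^{-1})\ge-i/e$. For every $z\in Q$ we get $\rho(z/\pi)\ge0$, so $z\in\pi B$. Hence $Q=\pi B$ and $\pi^e\in tB$, and $B/tB$ has length at most $e$.
\end{proof}

By \eqref{eq:power}, we have $\varphi=\gamma^d$ with $\gamma=\ini(a)/\ini(b)\in\Frac A$. The nonzero element $\xi=\ini(b)^{d-1}$ satisfies $\xi A[\gamma]\subseteq A$.

\begin{lem}\label{lem:lower}
If $P\supseteq\varphi A$ is a prime of $A$ with $\length(A_P/\varphi A_P)<d$, then $\xi^2\in\varphi^mA_P$ for all $m\ge1$.
\end{lem}

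\begin{proof}
Put $A'=A_P[\gamma]$. The ideals $\xi\gamma^iA'+\varphi^mA_P$ of $A_P$ decrease with $i\ge0$, and $A_P/\varphi^mA_P$ has length at most $m(d-1)$. So the ideals for $i$ and $i+1$ agree for some $i\le m(d-1)$. This gives $z\in A'$ with
\[
\xi\gamma^i(1-\gamma z)\in\varphi^mA_P\subseteq\gamma^{md}A'.
\]
Since $1-\gamma z$ is invertible modulo $\gamma^{md}$, we obtain $\xi\in\gamma^{md-i}A'\subseteq\gamma^mA'$. This holds for every $m$. Hence $\xi\in\varphi^mA'$ for every $m$, and $\xi^2\in\varphi^m\xi A'\subseteq\varphi^mA_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lct}]
Write $\xi^2=\varphi^iy$ as in \eqref{eq:factor}. By \eqref{eq:BmodT}, a lift of $y$ to $S$ does not lie in $tB$. Let $Q$ be the prime given by Lemma \ref{lem:upper} for this lift, and let $P\supseteq\varphi A$ be the prime of $A$ below $Q/tB$. Then $y\notin\varphi A_P$, so $\xi^2\notin\varphi^{i+1}A_P$. By \eqref{eq:BmodT}, the local homomorphism $A_P/\varphi A_P\to B_Q/tB_Q$ is faithfully flat. Using Lemma \ref{lem:lower}, we conclude that
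\[
d\le\length(A_P/\varphi A_P)\le\length(B_Q/tB_Q)\le1/\delta .
\]
This is \eqref{eq:goal}.
\end{proof}

\section{Exponential sums}\label{sec:sums}

\subsection{}
We begin over a finite field $k=\FF_q$, with the Lang--Weil estimates \cite{LW} in their standard form for possibly reducible schemes. Let $V$ be an affine $k$-scheme of finite type with $\dim V\le r$. Let $\kappa(V)$ be the number of $r$-dimensional irreducible components of $V_{\bar k}$ that are stable under Frobenius. Then
\begin{equation}\label{eq:LW}
\#V(k)=\kappa(V)\,q^r+O(q^{r-1/2})\quad\text{and}\quad\kappa(V)=O(1).
\end{equation}
The constants depend only on the \emph{complexity} of $V$, that is, on a bound for the number of variables and for the number and degrees of the equations.

For a unit $u$ on $V$, an integer $d\ge1$ prime to $q$, and $\lambda\in k^\times$, let $V_\lambda\to V$ be the finite \'etale cover $\{(y,w)\in V\times\Aff^1\mid u(y)w^d=\lambda\}$.

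\begin{lem}\label{lem:finite}
Let $\bar\psi$ be a nontrivial additive character of $k$, and put
\[
H_V=\frac1{q^r(q-1)}\sum_{y\in V(k)}\ \sum_{w\in k^\times}\bar\psi\big(u(y)w^d\big).
\]
Then $H_V=O(q^{-1/2})$. If every $r$-dimensional component of $V_{\bar k}$ has irreducible preimage in $(V_1)_{\bar k}$, then $H_V=O(q^{-1})$. The constants depend only on $d$, the complexity of $V$ and the degree of $u$.
\end{lem}

\begin{proof}
Put $\epsilon(\lambda)=\#V_\lambda(k)-\#V(k)$. The double sum equals
\[
\sum_{\lambda\in k^\times}\bar\psi(\lambda)\,\#V_\lambda(k)
=-\#V(k)+\sum_{\lambda\in k^\times}\bar\psi(\lambda)\,\epsilon(\lambda).
\]
The function $\epsilon$ is constant on each of the at most $d$ cosets of $(k^\times)^d$. The sum of $\bar\psi$ over a coset is an average of Gauss sums, so its absolute value is at most $q^{1/2}$. The double sum is therefore $O(q^r+q^{1/2}\max|\epsilon|)$.

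By \eqref{eq:LW}, we always have $\epsilon=O(q^r)$. Now assume the irreducibility hypothesis. The covers $V_\lambda$ and $V_1$ are isomorphic over $\bar k$, so $V_\lambda\to V$ induces a Frobenius-equivariant bijection on $r$-dimensional geometric components. Thus $\kappa(V_\lambda)=\kappa(V)$ and $\epsilon=O(q^{r-1/2})$.
\end{proof}

\subsection{}\label{sec:model}
Let $\Lambda\subset\CC$ be a finitely generated ring whose fraction field $K$ is a number field. Let $f\in\Lambda[x_1,\dots,x_n]$ be non-constant, with zero locus $D$. Fix a log resolution $h\colon Y\to\Aff^n_K$ of $D$ over $K$ that is an isomorphism away from $D$, with data $(E_j,N_j,\nu_j)$.

Partition $h^{-1}(D)$ into finitely many irreducible affine locally closed subsets $U$, as follows. Each $U$ lies in one $E_I^\circ$, and in an open subset of $Y$ with \'etale coordinates $y_1,\dots,y_n$ on which
\begin{equation}\label{eq:chart}
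f\circ h=u\prod_{i\in I}y_i^{N_i},\qquad h^*dx=u'\prod_{i\in I}y_i^{\nu_i-1}\,dy .
\end{equation}
Here $u$ and $u'$ are units, and $I$ is relabeled as $\{1,\dots,|I|\}$. To $U$ we attach
\[
r=n-|I|,\qquad d=\gcd_{i\in I}N_i,\qquad
\beta_U=\frac{\sum_{i\in I}\nu_i+1/2}{\sum_{i\in I}N_i+1}.
\]
Call $U$ \emph{special} if some $r$-dimensional component $W$ of $U_\CC$ has reducible preimage in the cover $uw^d=1$. By Kummer theory, $u|_W$ is then an $\ell$-th power in $\CC(W)$ for some prime $\ell\mid d$. Since $W$ is dense in a component of $(E_I^\circ)_\CC$, the power condition holds on a small enough chart meeting $W$. Proposition \ref{prop:half} gives $\lct_x(f)\le\beta_U$ for $x\in h(W)$. As $W$ dominates $U$, we get
\begin{equation}\label{eq:special}
h(U)\subseteq\bigcup_{\nu_j/N_j\le\beta_U}h(E_j)\qquad\text{for special }U.
\end{equation}
Also, $D$ is covered by the $h(E_j)$ with $\nu_j=1$, namely by the images of the strict transforms of its components.

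After inverting a positive integer in $\Lambda$, we may assume that the $N_j$ are units and that all these data are defined over $\Lambda$, with the same properties. In particular, $h$ is proper and an isomorphism over $f\ne0$, and \eqref{eq:chart}, \eqref{eq:special} and the covering of $D$ hold over $\Lambda$. We may also assume that each $U$, and its cover $uw^d=1$, has geometric fibers of constant dimension and with a constant number of irreducible components \cite[\S\S8--9, in particular 9.7.8]{EGA}. So if $U$ is not special, the irreducibility hypothesis of Lemma \ref{lem:finite} holds for $U_k$, for every finite field $k$ over $\Lambda$.

For a closed subscheme $Z\subseteq\Aff^n_k$ with $\emptyset\ne Z(k)\subseteq D(k)$, put
\[
\tau_Z=\min\{\nu_j/N_j\mid h(E_j)\text{ contains a point of }Z(k)\}\le1 .
\]
The integral $E^Z_{f,L,\psi}$ depends only on $Z(k)$, so it makes sense for such $Z$. The next statement corresponds to \cite[Theorem 3.7]{CMN}.

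\begin{prop}[Uniformity in $Z$]\label{prop:unif}
Let $L$ be a local field with a homomorphism $\Lambda\to\cO_L$, let $Z\subseteq\Aff^n_k$ be as above, and suppose that $m=m_\psi\ge2$. Then
\[
|E^Z_{f,L,\psi}|\le C\,m^{n-1}q^{-\tau_Zm},
\]
where $C$ depends only on the complexity of $Z$ and on the data fixed in \S\ref{sec:model}.
\end{prop}

\begin{proof}
By properness, $h\colon Y(\cO_L)\to\cO_L^n$ is bijective outside the null sets where $f$ vanishes. Hence $E^Z_{f,L,\psi}$ is the sum of the integrals of $\psi(f\circ h)\,|h^*dx|$ over the residue classes of the points $\bar y\in Y(k)$ with $h(\bar y)\in Z(k)$. It suffices to bound the contribution of the points of $V=U_k\cap h^{-1}(Z)$ for one $U$, and we may assume that $V(k)\ne\emptyset$.

Let $\bar y\in V(k)$. After translating the $y_i$ with $i\notin I$, the coordinates identify the residue class of $\bar y$ with $(\varpi\cO_L)^n$, and $u$ becomes a power series over $\cO_L$ whose constant term $u_0$ is a unit. The substitution $y_1\mapsto y_1(u/u_0)^{1/N_1}$ preserves the measure and each $|y_i|$, and it replaces $u$ by $u_0$ in \eqref{eq:chart}. Splitting according to $a_i=\ord y_i$ for $i\in I$, we find that the integral over this class is
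\begin{equation}\label{eq:disc}
q^{-r}(1-q^{-1})^{|I|}\sum_{a\in\ZZ_{>0}^I}q^{-\nu\cdot a}\,G(u_0\varpi^{N\cdot a}).
\end{equation}
Here $\nu\cdot a=\sum\nu_ia_i$, $N\cdot a=\sum N_ia_i$, and $G(z)$ is the average of $\psi(zw^d)$ over $w\in\cO_L^\times$. We have used that $(w_i)\mapsto\prod w_i^{N_i}$ is a homomorphism from $(\cO_L^\times)^I$ onto the group of $d$-th powers in $\cO_L^\times$.

This group contains $1+\varpi\cO_L$, so $G(z)=0$ if $\ord z\le m-2$. If $\ord z\ge m$, then $G(z)=1$. Finally, $G(u_0\varpi^{m-1})$ is the average of $\bar\psi(u(\bar y)w^d)$ over $w\in k^\times$, where $\bar\psi$ is the nontrivial character of $k$ induced by $z\mapsto\psi(\varpi^{m-1}z)$. Summing \eqref{eq:disc} over $V(k)$, we see that the contribution of $V$ has absolute value at most
\begin{equation}\label{eq:two}
\frac{\#V(k)}{q^r}\sum_{N\cdot a\ge m}q^{-\nu\cdot a}\ +\ |H_V|\sum_{N\cdot a=m-1}q^{-\nu\cdot a}.
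\end{equation}

Put $\tau=\tau_Z$ and $\eta=\sum_{i\in I}(\nu_i-\tau N_i)$. Since $V(k)\ne\emptyset$, we have $\nu_i\ge\tau N_i$ for $i\in I$. Hence $\eta\ge0$ and $\nu\cdot a\ge\tau\,N\cdot a+\eta$. At most $j^{n-1}$ tuples $a$ satisfy $N\cdot a=j$. By \eqref{eq:LW}, the first term of \eqref{eq:two} is therefore at most a constant times
\[
\sum_{j\ge m}j^{n-1}q^{-\tau j}\le m^{n-1}q^{-\tau m}\sum_{i\ge0}(1+i)^{n-1}2^{-\tau i}.
\]
The last series is bounded, as $\tau\ge\min_j\nu_j/N_j>0$.

The second term of \eqref{eq:two} is at most $m^{n-1}q^{-\tau m}\cdot q^{\tau-\eta}|H_V|$, so it remains to bound $q^{\tau-\eta}|H_V|$. We use Lemma \ref{lem:finite}. If $U$ is not special, then $H_V=O(q^{-1})$, because every $r$-dimensional component of $V_{\bar k}$ is a component of $U_{\bar k}$. This suffices, since $\tau-\eta\le1$. If $U$ is special, then $H_V=O(q^{-1/2})$. In this case \eqref{eq:special} gives $\tau\le\beta_U$, which is the inequality $\tau-\eta\le1/2$.
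\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $K=\Frac\cO$, and let $P\in K[T]$ be the monic separable polynomial whose roots are the critical values of $f\colon\CC^n\to\CC$. By the Nullstellensatz, a power of $P(f)$ lies in the ideal generated by the partial derivatives of $f$. In large residue characteristic, this relation holds over $\cO_L$ and $P$ has separable reduction.

If $\bar x\in k^n$ is not a critical point of the reduction of $f$, then by Hensel's lemma $f$ maps the measure on the class of $\bar x$ to a uniform measure on a coset of $\varpi\cO_L$. Such a class contributes $0$, since $m_\psi\ge2$. If $\bar x$ is critical, then $f(\bar x)$ is the reduction of a unique root of $P$ in $\cO_L$. Therefore
\[
E^Z_{f,L,\psi}=\sum_{b\in\cO_L,\ P(b)=0}\psi(b)\,E^{Z\cap\{f=b\}}_{f-b,L,\psi}.
\]

For each irreducible factor of $P$ over $K$, fix a complex root $b_0$, and carry out \S\ref{sec:model} for $f-b_0$ over $\Lambda=\cO[b_0,1/M_0]$, with $M_0$ a sufficiently divisible integer. In large residue characteristic, each $b$ in the sum is the image of one such $b_0$ under a homomorphism of $\cO$-algebras $\Lambda\to\cO_L$. If $\nu_j/N_j<\sigma_Z(f)$, then $h(E_j)$ is disjoint from $Z\cap\{f=b_0\}$ over $\CC$, and hence also in large characteristic. So for each nonzero term of the sum, Proposition \ref{prop:unif} applies with an exponent $\tau\ge\sigma_Z(f)$. There are at most $\deg P$ terms, and the theorem follows.
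\end{proof}

\end{document}
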